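\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
Let $X$ be a Riemann surface of genus $g\geq 2$ with an antiholomorphic involution $\tau$. Baird found the mod 2 Betti numbers of the $\tau$-fixed loci in the moduli spaces of Higgs bundles of rank two and odd degree on $X$, with and without fixed determinant. We give a short proof of his formulas. The main point is to find the Betti numbers of certain finite covers of the real symmetric products $SP^m(X)^\tau$. We obtain them from a count of cells, the Leray--Hirsch theorem and Poincar\'e duality, without computing the cohomology ring of $SP^m(X)^\tau$.
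\end{abstract}

\title[Real divisors and real Higgs bundles]{Real divisors and the Betti numbers of moduli spaces of real Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higgs bundles, real curves, symmetric products, Betti numbers}

\maketitle

\section{Introduction}

Throughout, $X$ is a closed connected Riemann surface of genus $g\geq 2$ and $K$ is its cotangent bundle. By a \emph{Higgs bundle} we mean a holomorphic vector bundle $E$ on $X$ together with a holomorphic map $\Phi: E\to E\otimes K$. It is \emph{stable} when every nonzero proper $\Phi$-invariant subbundle has smaller slope than $E$. For odd $d$, the stable Higgs bundles of rank two and degree $d$ form a smooth moduli space $M(2,d)$. Given a divisor $D$ of degree $d$, the conditions $\det E\cong\OO(D)$ and $\mathrm{tr}\,\Phi=0$ cut out a smooth subvariety $M(2,D)$. These spaces go back to Hitchin \cite{H}.

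An antiholomorphic involution $\tau$ of $X$ acts on $M(2,d)$ by $(E,\Phi)\mapsto(\tau^*\overline E,\tau^*\overline\Phi)$, and it preserves $M(2,D)$ when $\tau(D)=D$. The fixed loci $M(2,d)^\tau$ and $M(2,D)^\tau$ are among the branes studied by Baraglia and Schaposnik \cite{BS}. Their mod 2 Betti numbers were found by Baird \cite{B3}. The purpose of this paper is to give a simpler proof of his formulas, which appear below as Theorems \ref{fixeddet} and \ref{freedet}.

Most of \cite{B3} concerns the real symmetric products $SP^m(X)^\tau$ and their covers. The cohomology rings of their components are determined first, using equivariant localization, the presentations of Macdonald \cite{M} and Kallel--Salvatore \cite{KS}, and a quasi-fibration. The rings are then fed into an Eilenberg--Moore spectral sequence to reach the covers. We use none of this machinery. In particular we neither need nor reprove the description of the rings.

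More recently, Fu \cite{Fu} showed that $M(r,d)^\tau$ is maximal over a maximal curve for coprime $r$ and $d$, and Schaffhauser and Scognamiglio \cite{SS} counted its components. Baird \cite{B4} derived its Poincar\'e polynomial in every rank from motivic formulas. That derivation takes the Betti numbers of $SP^m(X)^\tau$ from \cite{B3}, and it does not cover fixed determinant or individual components in rank two.

All cohomology has coefficients in $\Z_2=\Z/2$ unless others are shown, and $P_t$ denotes the Poincar\'e polynomial. Binomial coefficients are defined for every integer $a$ by $(1+z)^a=\sum_{s\geq0}\binom{a}{s}z^s$.

\subsection{Outline of the proof}

We start from the same two inputs as \cite{B3}: Hitchin's Morse function $\|\Phi\|^2$, and the known Betti numbers of its minimum, the moduli space of real vector bundles. Both are stated in \S\ref{morse}. Suppose that $D$ has odd degree on exactly $k$ of the circles fixed by $\tau$. The components of the higher critical sets are then built from a manifold $S_s$ of real divisors of degree $k+2s$, and from a finite cover $\tS_s$ of it. We find $P_t(\tS_s)$ in three steps.

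\begin{enumerate}
\item Collapsing the $k$ circles maps $S_s$ onto a space $B_s$, with fibres homotopy equivalent to $(S^1)^k$. By a Leray--Hirsch argument, $P_t(\tS_s)=(1+t)^kQ_s(t)$, where $Q_s$ is the Poincar\'e polynomial of a local system on $B_s$.
\item A count of cells in $B_s$ gives $Q_s(-1)$, and shows that the coefficients of $Q_s$ below degree $s$ do not change when $s$ is increased. For large $s$ they can be read off, since $\tS_s$ is then a projective bundle over a torus.
\item Poincar\'e duality gives the coefficients above degree $s$, and $Q_s(-1)$ gives the one that remains.
\end{enumerate}

Several ideas here are borrowed. The Morse-theoretic reduction, the collapse of the odd circles, and the use of duality and the Euler characteristic in the last step all occur in \cite{B3}. The cell count adapts that of Kallel and Salvatore \cite{KS} to surfaces with boundary, and Kallel \cite{K} used their cells for connectivity estimates like the one in step (2). Comparison with large degree is classical for complex symmetric products; see \cite{M}. What we add is that these steps can be run directly on the cover, where they determine the answer by themselves.

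\section{Real curves and their Jacobians}\label{curves}

A real divisor of odd degree contains a fixed point of $\tau$, so we assume that $X^\tau$ is a union of $n\geq1$ circles $C_1,\dots,C_n$. Put $b=n-1$ and choose a point $v_i\in C_i$ for each $i$. We use the following facts from Gross and Harris \cite{GH}.

Every $\tau$-fixed divisor class contains a real divisor $Z$. The parities of the degrees of $Z$ on the circles depend only on the class. They form the Stiefel--Whitney class $w_1(Z)\in H^1(X^\tau)$ of the real part of $\OO(Z)$, which is additive in $Z$ and vanishes for $K$. The identity component $J$ of $\Pic_0(X)^\tau$ is a torus of dimension $g$. Each $\Pic_m(X)^\tau$ consists of $2^b$ translates of $J$, which are told apart by $w_1$.

Write $\Lambda=\pi_1(J)$, a subgroup of $\pi_1(\Pic_0(X))=H_1(X;\Z)$, and orient the circles. As $x$ runs around $C_i$, the class of $x-v_i$ traces a loop in $J$ representing $[C_i]$. Hence $[C_i]\in\Lambda$.

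Now fix $0\leq k\leq n$. Call $C_1,\dots,C_k$ the \emph{odd} circles and the others \emph{even}, and let $C$ be the union of the odd ones. Since $(X\setminus C)/\tau$ is connected, $X\setminus C$ has at most two components. Set
$$\bar g=g-k,\qquad \epsilon=\begin{cases}0&\text{if $X\setminus C$ is connected,}\\ 1&\text{if the odd circles separate $X$.}\end{cases}$$

\begin{lem}\label{lattice}
Let $\alpha:\Z^k\to\Lambda$ send the $i$th basis vector to $[C_i]$. Its image $\Lambda_0$ is a direct summand of $\Lambda$ of rank $k-\epsilon$. If $\epsilon=1$, then $\ker\alpha$ is generated by a vector $(\pm1,\dots,\pm1)$.
\end{lem}

\begin{proof}
With integer coefficients, the exact sequence of the pair $(X,C)$ and duality give an exact sequence
$$H^0(X\setminus C)\to H_1(C)\to H_1(X)\to H^1(X\setminus C).$$
The last group is torsion free, so $\Lambda_0$ is a direct summand of $H_1(X;\Z)$, and hence of $\Lambda$. The kernel of $\alpha$ is generated by the boundaries of the components of $X\setminus C$. It is zero if there is one component. If there are two, then $\tau$ exchanges them, so each lies on exactly one side of every odd circle.
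\end{proof}

\section{Spaces of real divisors}\label{divisors}

For $s\geq0$, let $S_s$ be the space of effective real divisors of degree $m=k+2s$ that have odd degree on the odd circles and even degree on the even ones. This is the part of $SP^m(X)^\tau$ lying over one component of $\Pic_m(X)^\tau$, so it is a closed manifold of dimension $m$. In \cite{B3} it is called $P_X(k,s)$. Fix $p\in X\setminus X^\tau$, and regard $S_{s-1}$ as a subspace of $S_s$ by adding $p+\tau(p)$.

\subsection{Collapsing the odd circles}

Form $Y$ from $X/\tau$ by collapsing each odd circle $C_i$ to a point $u_i$. Then $Y$ is a compact connected surface whose boundary consists of the $n-k$ even circles, and $\chi(Y)=1-\bar g$. Let $f:X\to Y$ be the quotient map and put $y_0=f(p)$.

Let $B_s\subset SP^{2s}(Y)$ be the set of divisors with even multiplicity at every interior point and even degree on every boundary circle. There is a continuous surjection of compact Hausdorff spaces
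$$\pi:S_s\to B_s,\qquad \pi(Z)=f(Z)-u_1-\dots-u_k.$$
Adding $2y_0$ embeds $B_{s-1}$ in $B_s$, and $\pi^{-1}(B_{s-1})=S_{s-1}$. We set $B_{-1}=\emptyset$.

\begin{lem}\label{fibre}
For each fibre $F$ of $\pi$ there is a divisor $Z_0$ such that
$$C_1\times\dots\times C_k\to F,\qquad (z_1,\dots,z_k)\mapsto Z_0+z_1+\dots+z_k$$
is a homotopy equivalence.
\end{lem}

\begin{proof}
The divisor $\pi(Z)$ records the part of $Z$ outside $C$, and the degree $j_i\geq1$ of $Z$ on each odd circle. Thus $F\cong\prod_{i\leq k}SP^{j_i}(C_i)$. For $j\geq1$, multiplication $SP^j(S^1)\to S^1$ is a bundle whose fibre is a simplex \cite{Mo}. Moving one point while the others stay at the identity gives a section, which is therefore a homotopy equivalence.
\end{proof}

\subsection{Counting cells}

\begin{lem}\label{cells}
Let $\F$ be a local system of $\Z_2$-vector spaces of rank $e$ on $B_s$.
\begin{enumerate}
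\item[(i)] Restriction $H^i(B_s;\F)\to H^i(B_{s-1};\F)$ is bijective for $i<s-1$.
\item[(ii)] $H^*(B_s;\F)$ is finite dimensional, with Euler characteristic $(-1)^se\binom{\bar g-1}{s}$.
\end{enumerate}
\end{lem}

\begin{proof}
The open set $U_s=B_s\setminus B_{s-1}$ consists of the divisors that miss $y_0$. The standard presentation of $Y$ as a polygon, based at $y_0$, partitions $Y\setminus\{y_0\}$ into the following pieces:
\begin{itemize}
\item for each even circle $C_i$, a half-open arc $[v_i,y_0)$ that meets the boundary only at $v_i$, and the open arc $C_i\setminus\{v_i\}$;
\item some number $h$ of open arcs in the interior, with both ends at $y_0$;
\item one open disc.
\end{itemize}
Computing $\chi(Y)$ from these pieces gives $h+(n-k)=\bar g+1$.

Stratify $U_s$ by the degree of the divisor on each piece. The degree on a closed set is upper semicontinuous, so the strata are the successive differences of a finite filtration by closed subsets. Within a stratum no point can pass in the limit from one piece to another. Each stratum is therefore a product with one factor for each piece, and a piece of positive degree contributes
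\begin{align*}
SP^j(\C)&\cong\R^{2j} &&\text{(the disc, in degree $2j$)},\\
SP^j(\R)&\cong\R\times[0,\infty)^{j-1} &&\text{(an interior open arc, in degree $2j$,}\\
&&&\text{\ or a boundary arc, in degree $j$)},\\
SP^j([0,\infty))&\cong[0,\infty)^j &&\text{(a half-open arc, in degree $2j$ or $2j+1$)}.
\end{align*}
The first homeomorphism is given by the elementary symmetric functions. The other two are given by the least point and the gaps between consecutive points.

Every stratum is contractible, so $\F$ is constant on it. Since $H_c^*([0,\infty))=0$, a stratum with a factor $[0,\infty)$ has no compactly supported cohomology. The remaining strata are open cells. Such a cell is specified by making the following independent choices:
\begin{itemize}
\item any number of double points in the disc;
\item on each interior open arc, nothing or one double point;
\item on each even circle with its half-open arc, nothing or $v_i+y$, where $y\in C_i\setminus\{v_i\}$. (The parity condition excludes $v_i$ or $y$ alone.)
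\end{itemize}
Counting the cells by dimension, we get
\begin{equation}\label{count}
\sum_{s\geq0}\ \sum_{\text{cells }\sigma\subset U_s}t^{\dim\sigma}z^s=\frac{(1+tz)^{\bar g+1}}{1-t^2z}.
\end{equation}

By (\ref{count}), every cell in $U_s$ has dimension at least $s$. The long exact sequences of the filtration then show that $H^i_c(U_s;\F)=0$ for $i<s$, which gives (i). They also show that the Euler characteristic is additive over the strata of $B_s=U_0\sqcup\dots\sqcup U_s$. Putting $t=-1$ in (\ref{count}) and dividing by $1-z$, we find that it is $e$ times the coefficient of $z^s$ in $(1-z)^{\bar g-1}$. This is (ii).
\end{proof}

\section{Covers induced by the Abel--Jacobi map}\label{covers}

The Abel--Jacobi maps
$$aj:S_s\to J,\qquad Z\mapsto[Z-v_1-\dots-v_k-s(p+\tau(p))]$$
are compatible with the inclusions $S_{s-1}\subset S_s$. Let $\Lambda'\subset\Lambda$ be a subgroup of finite index, and let $\tJ\to J$ be the corresponding cover, which is again a torus of dimension $g$. Put
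$$\tS_s=S_s\times_J\tJ,\qquad e=[\Lambda:\Lambda'+\Lambda_0].$$

We need one class that does not come from $\tJ$. For $m\geq1$, the divisors containing $v_1$ form a $\tau$-invariant hypersurface in $SP^m(X)$. Let $\xi\in H^1(S_s)$ be the first Stiefel--Whitney class of the real part of its line bundle. This line bundle restricts to $\OO(1)$ on every complete linear system, and pulls back to $\OO(v_1)$ under every map $x\mapsto Z+x$ from $X$ to $SP^m(X)$ (see \cite[Ch.~VII]{ACGH}). Hence, on a loop in which one point runs around $C_i$ and the rest stay put, $\xi$ takes the value $1$ if $i=1$ and $0$ otherwise.

\begin{lem}\label{stable}
If $m=k+2s\geq2g$, then $P_t(\tS_s)=(1+t)^g(1+t+\dots+t^{m-g})$.
\end{lem}

\begin{proof}
By Riemann--Roch, $SP^m(X)\to\Pic_m(X)$ is a $\C P^{m-g}$-bundle. Every fixed class contains a real divisor, so passing to fixed points makes $S_s\to J$ an $\R P^{m-g}$-bundle. The same is then true of $\tS_s\to\tJ$. The powers of $\xi$ span the cohomology of each fibre, and the Leray--Hirsch theorem applies.
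\end{proof}

Let $\rho:\tS_s\to B_s$ be the covering map followed by $\pi$, and put $\F=\rho_*\Z_2$. As $\rho$ is proper, the proper base change theorem \cite[Ch.~III]{I} identifies the stalks of $R^j\rho_*\Z_2$ with the groups $H^j$ of the fibres. It also shows that the sheaf $\F$ on $B_s$ restricts to the sheaf $\F$ on $B_{s-1}$.

\begin{lem}\label{LH}
The sheaf $\F$ is a local system of rank $e$, and
$$P_t(\tS_s)=(1+t)^kP_t(B_s;\F).$$
\end{lem}

\begin{proof}
By Lemma \ref{fibre}, a fibre $F$ of $\pi$ is homotopy equivalent to $(S^1)^k$, and $aj$ induces $\alpha:\Z^k\to\Lambda$ on its fundamental group. So every fibre of $\rho$ has $e$ components, each homotopy equivalent to a $k$-torus with fundamental group $\Pi=\alpha^{-1}(\Lambda')$.

The intermediate $e$-sheeted cover of $S_s$ defined by $\Lambda'+\Lambda_0$ is trivial over $F$. By compactness it is trivial over $\pi^{-1}(V)$ for some neighbourhood $V$ of the point $\pi(F)$. Its sheets divide $\rho^{-1}(V)$ into $e$ open sets, each of which meets every fibre over $V$ in exactly one component. Thus $\F|_V$ is constant of rank $e$.

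Next consider the split exact sequence
$$0\to\ker\alpha\to\Pi\to\Lambda'\cap\Lambda_0\to0.$$
By Lemma \ref{lattice}, $\Lambda'\cap\Lambda_0$ is a direct summand of $\Lambda'$ of rank $k-\epsilon$. Choose classes $x_1,\dots,x_{k-\epsilon}$ in $H^1(\tJ)=\Hom(\Lambda',\Z_2)$ that restrict to a basis of $\Hom(\Lambda'\cap\Lambda_0,\Z_2)$, and pull them back to $\tS_s$. If $\epsilon=1$, let $x_k$ be the pull-back of $\xi$, which is nonzero on the generator $(\pm1,\dots,\pm1)$ of $\ker\alpha$. In both cases $x_1,\dots,x_k$ restrict to a basis of $\Hom(\Pi,\Z_2)$. The products $x_I=\prod_{i\in I}x_i$, for $I\subset\{1,\dots,k\}$, therefore restrict to a basis of the cohomology of every component of every fibre of $\rho$.

Multiplication by these classes defines a morphism
$$\bigoplus_I\F[-|I|]\longrightarrow R\rho_*\Z_2$$
in the derived category of sheaves on $B_s$. We have just seen that it is an isomorphism on stalks. Taking cohomology gives $H^*(\tS_s)\cong\bigoplus_IH^{*-|I|}(B_s;\F)$.
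\end{proof}

Let $R_s(t)$ be the coefficient of $z^s$ in $(1+tz)^{\bar g+1}/\big((1-z)(1-t^2z)\big)$. Explicitly,
\begin{equation}\label{Rsep}
R_s(t)=\sum_{i=0}^{\min(s,\bar g+1)}\binom{\bar g+1}{i}\frac{t^{2s-i+2}-t^i}{t^2-1}.
\end{equation}
When $\bar g\geq0$, and in particular when $\epsilon=0$, Pascal's rule turns this into
\begin{equation}\label{Rnonsep}
R_s(t)=\sum_{i=0}^{\min(s,\bar g)}\binom{\bar g}{i}\frac{t^{2s-i+1}-t^i}{t-1}.
\end{equation}

\begin{prop}\label{key}
For every $s\geq0$ and every subgroup $\Lambda'\subset\Lambda$ of finite index,
$$P_t(\tS_s)=(1+t)^k\Big(R_s(t)+(e-1)\binom{\bar g-1}{s}t^s\Big).$$
In particular $P_t(S_s)=(1+t)^kR_s(t)$.
\end{prop}

\begin{proof}
Put $Q_s(t)=P_t(B_s;\F)$, so that $P_t(\tS_s)=(1+t)^kQ_s(t)$ by Lemma \ref{LH}. By Lemma \ref{cells}(i), $Q_s\equiv Q_{s'}$ modulo $t^s$ for all $s'\geq s$. Taking $s'$ large and using Lemma \ref{stable}, we get the congruence of power series
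\begin{equation}\label{low}
Q_s(t)\equiv\frac{(1+t)^{\bar g}}{1-t}\pmod{t^s}.
\end{equation}
Poincar\'e duality on the closed $(k+2s)$-manifold $\tS_s$ gives
\begin{equation}\label{dual}
t^{2s}Q_s(1/t)=Q_s(t).
\end{equation}
Formula (\ref{Rsep}) shows that $R_s$ also satisfies (\ref{low}) and (\ref{dual}). Hence $Q_s-R_s=ct^s$ for some integer $c$.

Now set $t=-1$. The generating function for $R_s$ gives $R_s(-1)=(-1)^s\binom{\bar g-1}{s}$, and Lemma \ref{cells}(ii) gives $Q_s(-1)=eR_s(-1)$. So $c=(e-1)\binom{\bar g-1}{s}$. The last assertion is the case $\Lambda'=\Lambda$.
\end{proof}

\section{Betti numbers of the real moduli spaces}

Let $D$ be a real divisor of odd degree $d$, and put $w=w_1(D)$. Take the odd circles to be those on which $D$ has odd degree, so that $k$ is odd. Write $M(2,d)^\tau_w$ for the open and closed subset of $M(2,d)^\tau$ on which $w_1(\det E)=w$.

\subsection{The critical sets}\label{morse}

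We recall the two inputs mentioned in the introduction.

The first is due to Hitchin \cite[\S7]{H}. He treats $M(2,D)$, and the statement passes to $M(2,d)$, which is a free finite quotient of $M(2,D)\times T^*\Pic_0(X)$. On either space, $\mu=\|\Phi\|_{L^2}^2$ is a proper Morse--Bott function. Up to a constant factor it is a moment map for the action of $U(1)$ that scales $\Phi$. Its critical set consists of the minimum $N=\{\Phi=0\}$ and, for each odd $m$ with $1\leq m\leq2g-3$, a compact manifold $F_m$ of index $2(3g-3-m)$.

A point of $F_m$ has $E=L\oplus L'$, and $\Phi$ is given by a nonzero map $L\to L'\otimes K$ whose divisor $Z$ has degree $m$. Thus
\begin{equation}\label{det}
\OO(Z)\cong L^{-2}\otimes K\otimes\det E,
\end{equation}
and $L$ has degree $l=(2g-2+d-m)/2$. For $M(2,d)$, the pair $(L,Z)$ identifies $F_m$ with $\Pic_l(X)\times SP^m(X)$. For $M(2,D)$, it identifies $F_m$ with the subset of this product on which $\OO(Z)\cong L^{-2}\otimes K(D)$. Since $L$ and $Z$ are determined by $(E,\Phi)$, these identifications commute with $\tau$.

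The second input concerns the minimum, which is a moduli space of stable vector bundles. Put
$$\mathcal N(t)=\frac{(1+t)^b(1+t^2)^b(1+t^3)^{g-b}-2^bt^g(1+t)^g}{(1-t)(1-t^2)}.$$
Then
\begin{equation}\label{bundles}
P_t(M(2,d)^\tau_w\cap N)=(1+t)^g\mathcal N(t),\qquad P_t(M(2,D)^\tau\cap N)=\mathcal N(t).
\end{equation}
The first formula is due to Liu--Schaffhauser \cite{LS} and Baird \cite{B1}, and the second to Baird \cite{B2}.

The next lemma is an instance of Duistermaat's theorem \cite{D}. Our spaces are not compact, so we include his argument, which is brief in rank two.

\begin{lem}\label{perfect}
If $W$ is $M(2,D)^\tau$ or $M(2,d)^\tau_w$, then
$$P_t(W)=P_t(W\cap N)+\sum_mt^{3g-3-m}P_t(W\cap F_m).$$
\end{lem}

\begin{proof}
The involution $\tau$ is an antiholomorphic isometry \cite{BS} and preserves $\mu$. So $\mu|_W$ is a proper Morse--Bott function whose critical points are those of $\mu$ that lie in $W$. Its negative normal spaces are the real parts of those of $\mu$, so the indices are halved. By the Morse inequalities, it suffices to show that the total Betti number of the critical set is at most that of $W$.

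We have $\tau(\lambda x)=\bar\lambda\tau(x)$ for $\lambda\in U(1)$. Hence $-1$ acts on $W$ as an involution, and $\sqrt{-1}$ acts as an involution on its fixed set. Suppose that $(E,\Phi)$ is fixed by $\sqrt{-1}$, so that $\psi\Phi\psi^{-1}=\sqrt{-1}\,\Phi$ for some automorphism $\psi$ of $E$. The eigenvalues of $\psi$ are constant, and $\Phi$ carries the generalized eigenbundle for $\lambda$ to the one for $\sqrt{-1}\,\lambda$. As the rank is two, $(E,\Phi)$ lies in $N$ or in some $F_m$. So the fixed set of the second involution is exactly the critical set. By Smith's inequality \cite[Ch.~III]{Br}, passing to the fixed set of an involution does not increase the total Betti number. Applying this twice completes the proof.
\end{proof}

\subsection{Fixed determinant}

\begin{thm}[Baird \cite{B3}]\label{fixeddet}
Let $(X,\tau)$ be a real curve of genus $g\geq2$ with $b+1$ real circles, and let $D$ be a real divisor of odd degree with $k$ odd circles. Put $\bar g=g-k$, and let $\epsilon$ be $1$ if the odd circles separate $X$ and $0$ otherwise. Then
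\begin{multline*}
P_t(M(2,D)^\tau)=\mathcal N(t)\\
+2^b(1+t)^k\sum_{s=0}^{g-(k+3)/2}\Big(R_s(t)+(2^{\bar g+\epsilon}-1)\binom{\bar g-1}{s}t^s\Big)t^{3g-3-k-2s}.
\end{multline*}
\end{thm}

\begin{remark}
To obtain the formulas in the form printed in \cite[\S5]{B3}, here and in Theorem \ref{freedet}, substitute (\ref{Rnonsep}) for $R_s$ when $\epsilon=0$ and (\ref{Rsep}) when $\epsilon=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{fixeddet}]
If $(L,Z)\in F_m^\tau$, then (\ref{det}) gives $w_1(Z)=w$. So $F_m^\tau$ is empty for $m<k$, and otherwise $Z\in S_s$ with $m=k+2s$. The bound $m\leq2g-3$ becomes $s\leq g-(k+3)/2$.

The map $L\mapsto L^{-2}\otimes K(D)$ sends each of the $2^b$ components of $\Pic_l(X)^\tau$ onto the component of $\Pic_m(X)^\tau$ under $S_s$. After a choice of origins it is multiplication by $-2$ on $J$. Hence $F_m^\tau$ consists of $2^b$ copies of the cover $\tS_s$ defined by $\Lambda'=2\Lambda$. By Lemma \ref{lattice},
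$$e=[\Lambda:2\Lambda+\Lambda_0]=2^{g-(k-\epsilon)}=2^{\bar g+\epsilon}.$$
Now insert Proposition \ref{key} and (\ref{bundles}) into Lemma \ref{perfect}.
\end{proof}

\subsection{Varying determinant}

\begin{thm}[Baird \cite{B3}]\label{freedet}
In the notation of Theorem \ref{fixeddet}, with $d=\deg D$ and $w=w_1(D)$,
$$P_t(M(2,d)^\tau_w)=(1+t)^g\Big(\mathcal N(t)+2^b(1+t)^k\sum_{s=0}^{g-(k+3)/2}R_s(t)\,t^{3g-3-k-2s}\Big).$$
In particular, this polynomial depends only on $g$, $b$ and $k$, and not on $\epsilon$.
\end{thm}

\begin{proof}
By (\ref{det}), a real point $(L,Z)$ of $F_m$ lies in $M(2,d)^\tau_w$ exactly when $w_1(Z)=w$. So $M(2,d)^\tau_w\cap F_m$ is empty for $m<k$, and equals $\Pic_l(X)^\tau\times S_s$ for $m=k+2s$. By Proposition \ref{key}, this product has Poincar\'e polynomial $2^b(1+t)^{g+k}R_s(t)$. Insert this and (\ref{bundles}) into Lemma \ref{perfect}.
\end{proof}

\end{document}
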